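\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[total={155mm,225mm}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\with}{\mathbin{\&}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\sd}{{\sf d}}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{A short proof that injective $[0,1]$-approach spaces\\
are continuous $[0,1]$-lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Scott, an injective $T_0$ space is a continuous lattice
carrying its Scott topology. Yu and Zhang extended this to the interval $[0,1]$
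with an arbitrary continuous t-norm: a separated and injective $[0,1]$-approach
space is a continuous $[0,1]$-lattice carrying its Scott $[0,1]$-approach
structure. This paper gives a short proof of their theorem from the
definitions. Injectivity is applied once, to obtain a retraction from a
Tychonoff cube, and the suprema, the approximating sets and the approach
structure are all read off from this retraction. A space with two points shows
that the converse can fail.
\end{abstract}

\section{Introduction}

A topological space carries an order, its specialization order, in which $x$
lies below $y$ when $x\in\overline{\{y\}}$. Usually the topology cannot be
rebuilt from this order. Scott \cite{Scott72} discovered that for injective
$T_0$ spaces it can: the order is a continuous lattice, and the topology is its
Scott topology.

Replace the two truth values by the interval $[0,1]$ with a continuous t-norm.
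Ordered sets then become $[0,1]$-ordered sets and topological spaces become
$[0,1]$-approach spaces, in which a number $\delta(x,A)$ is the degree to which
$x$ adheres to $A$. A space $X$ has a specialization $[0,1]$-order $\Omega X$,
and a $[0,1]$-ordered set $P$ has a Scott $[0,1]$-approach space $\Sigma P$.
The main result of Yu and Zhang \cite[Theorem 6.10]{YZ} states that if $X$ is
separated and injective, then $\Omega X$ is a continuous $[0,1]$-lattice and
$X=\Sigma\Omega X$.

Their proof has three stages. First, $[0,1]$-approach spaces are identified
with strong cotopological spaces, and $X$ is shown to be a retract of a power
$\mathbb{K}^I$ of a standard space $\mathbb{K}$ on $[0,1]$. Second,
$\Omega\mathbb{K}$ is shown to be a continuous $[0,1]$-lattice, and this
property is shown to pass to products and retracts; this stage draws on the
theory in \cite{LZ2020}. Third, four lemmas on the way below $[0,1]$-relation
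yield $\Sigma((\Omega\mathbb{K})^I)=\mathbb{K}^I$.

In this paper we prove the same theorem, for every continuous t-norm, without
using these or any other earlier results. We map $X$ into a cube by
$x\mapsto(\delta(x,A))_{A\subseteq X}$ and use injectivity to get a retraction.
Only the ordinary product topology and the pointwise $[0,1]$-order of the cube
are needed afterwards; its domain theory is never examined. The retraction
supplies suprema and, for each point $x$, a directed set $D_x$ such that
\begin{equation}\label{key}
\delta(x,A)=\bw_{y\in D_x}\bv_{a\in A}\delta(y,\{a\})
\qquad\text{for all } A\subseteq X.
\end{equation}
Both assertions of the theorem come from this formula. Sections 2 and 3 contain
the definitions and two standard lemmas, with proofs. The argument itself is in
Section 4.

Several ingredients of the argument come from earlier work.

Pushing finitely supported approximations through a retraction from a cube is
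Scott's own method \cite{Scott72}, and it appears in \cite{YZ} too. The use of
the functions $\delta(-,A)$ as coordinates goes back to Lowen \cite{Lowen97}.
With two truth values, (\ref{key}) is the characteristic property of the
C-spaces of Ern\'{e} (the $\alpha$-spaces of Ershov). Our last step is modelled
on the classical fact that the sober C-spaces are the domains with their Scott
topologies; see \cite{Erne}.

For the product t-norm the theorem is due to Li and Zhang
\cite[Theorem 5.11]{LiZ}, whose proof uses an algebraicity property that most
t-norms lack. In that setting Hofmann \cite{Hof2011,Hof2013} had already
described the injective spaces as the cocomplete ones, and had recovered their
structure from the underlying metric. Gutierres and Hofmann \cite{GH} described
them as continuous lattices with a $[0,\infty]$-action. These papers also make
use of the compact Hausdorff topology of the truth values, and of the idea of
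obtaining suprema from a retraction.

What is offered here is the order of the argument: (\ref{key}) is derived
directly from the axioms of an approach space, before anything is known about
continuity of $\Omega X$.

\section{Continuous t-norms and $[0,1]$-orders}

This section fixes the order-theoretic terminology, which agrees with that of
\cite{YZ}.

Throughout, $\with$ is a \emph{continuous t-norm}: a continuous, monotone,
commutative and associative operation on $[0,1]$ with unit $1$. It distributes
over all joins and over nonempty meets. Its implication is determined by
\[p\with q\leq t\iff q\leq p\ra t.\]
For functions $\phi,\lambda\colon X\lra[0,1]$ put
\[\sub(\phi,\lambda)=\bw_{x\in X}(\phi(x)\ra\lambda(x)),\]
so that $p\leq\sub(\phi,\lambda)$ if and only if $p\with\phi\leq\lambda$
pointwise.

A \emph{$[0,1]$-ordered set} is a set $X$ with numbers $X(x,y)\in[0,1]$ such
that $X(x,x)=1$ and $X(y,z)\with X(x,y)\leq X(x,z)$. Write $x\sqsubseteq y$ if
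$X(x,y)=1$, and call $X$ \emph{separated} if $\sqsubseteq$ is antisymmetric. A
\emph{weight} of $X$ is a function $\lambda\colon X\lra[0,1]$ with
$\lambda(y)\with X(x,y)\leq\lambda(x)$ for all $x,y$. Each $X(-,y)$ is a
weight, and $\sub(X(-,y),\lambda)=\lambda(y)$ for every weight $\lambda$. A
point $z$ is a \emph{supremum} of a weight $\phi$, written $z=\sup\phi$, if
\[X(z,y)=\sub(\phi,X(-,y))\qquad\text{for all } y\in X.\]
Taking $y=z$ shows that then $\phi\leq X(-,z)$.

A net $\{x_j\}_j$ in $X$ is \emph{forward Cauchy} if
$\bv_i\bw_{i\leq j\leq l}X(x_j,x_l)=1$. The weight it \emph{generates} is
\[\phi=\bv_i\bw_{j\geq i}X(-,x_j),\]
and the weights obtained in this way are the \emph{forward Cauchy weights}. For
instance, a $\sqsubseteq$-directed set $D$, indexed by itself, is a forward
Cauchy net. It generates $\bv_{y\in D}X(-,y)$, and for every weight $\lambda$,
\begin{equation}\label{directed}
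\sub\Big(\bv_{y\in D}X(-,y),\lambda\Big)=\bw_{y\in D}\lambda(y).
\end{equation}

\begin{defn}
A separated $[0,1]$-ordered set $X$ is a \emph{continuous $[0,1]$-lattice} if
every weight has a supremum and $\sup$, restricted to the forward Cauchy
weights, has a left adjoint. The last condition means that for each $x\in X$
there is a forward Cauchy weight $\sd(x)$ such that
\begin{equation}\label{adjoint}
\sub(\sd(x),\phi)=X(x,\sup\phi)
\qquad\text{for all forward Cauchy weights }\phi.
\end{equation}
\end{defn}

\begin{defn}(\cite{Wagner97})
A weight $\lambda$ is \emph{Scott closed} if
$\lambda(\sup\phi)=\sub(\phi,\lambda)$ for every forward Cauchy weight $\phi$
that has a supremum.
\end{defn}

In \cite{YZ} this is phrased as preservation of these suprema by $\lambda$,
viewed as a map into $[0,1]$ with the $[0,1]$-order $(s,t)\mapsto t\ra s$. The
two phrasings say the same thing: the identity
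$t\ra\sub(\phi,\lambda)=\sub(\phi,t\ra\lambda)$ exhibits $\sub(\phi,\lambda)$
as the supremum of the image of $\phi$.

The next lemma is well known; compare \cite{Wagner97,LiZ}.

\begin{lem}\label{limit}
If $\phi$ is generated by a forward Cauchy net $\{x_j\}_j$ and $\lambda$ is a
weight, then the real numbers $\lambda(x_j)$ converge to $\sub(\phi,\lambda)$.
\end{lem}

\begin{proof}
Put $c_i=\bw_{i\leq j\leq l}X(x_j,x_l)$. For $j\geq i$ we have
$c_i\leq\phi(x_j)$, hence $c_i\with\sub(\phi,\lambda)\leq\lambda(x_j)$. As
$\bv_ic_i=1$, this gives $\sub(\phi,\lambda)\leq\liminf_j\lambda(x_j)$. Now let
$q=\limsup_j\lambda(x_j)$. For all $i$ and $y$,
\[q\with\bw_{j\geq i}X(y,x_j)\leq\bv_{l\geq i}\lambda(x_l)\with X(y,x_l)
\leq\lambda(y).\]
So $q\with\phi\leq\lambda$, that is, $q\leq\sub(\phi,\lambda)$.
\end{proof}

\section{$[0,1]$-approach spaces}

We turn to the topological side.

\begin{defn}
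A \emph{$[0,1]$-approach space} is a set $X$ with a map
$\delta\colon X\times2^X\lra[0,1]$ such that
\begin{enumerate}[label=(A\arabic*)]\setlength{\itemsep}{0pt}
\item $\delta(x,\{x\})=1$;
\item $\delta(x,\varnothing)=0$;
\item $\delta(x,A\cup B)=\delta(x,A)\vee\delta(x,B)$;
\item $\delta(x,A)\geq\big(\bw_{b\in B}\delta(b,A)\big)\with\delta(x,B)$.
\end{enumerate}
\end{defn}

A map $f$ between such spaces is \emph{continuous} if
$\delta(x,A)\leq\delta(f(x),f(A))$ for all $x$ and $A$. A \emph{subspace} is a
subset with the restricted structure. A space $X$ is \emph{injective} if, for
every space $Y$, each continuous map from a subspace of $Y$ to $X$ extends to a
continuous map $Y\lra X$.

The \emph{specialization $[0,1]$-order} $\Omega X$ is given by
$X(x,y)=\delta(x,\{y\})$, and the space is \emph{separated} if $\Omega X$ is.
By (A3), $X(x,a)\leq\delta(x,A)$ for $a\in A$; in particular $\delta(-,A)$
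equals $1$ on $A$. By (A4) with $B$ a singleton, $\delta(-,A)$ is a weight of
$\Omega X$.

For a set $\tau$ of functions $Y\lra[0,1]$, define
\[\delta_\tau(y,B)=\bw\{f(y)\mid f\in\tau,\ f=1\text{ on }B\}.\]
This is the usual passage from closed fuzzy sets to an approach structure; see
\cite{Lowen97} and \cite[Section 4]{YZ}.

\begin{lem}\label{closed sets}
Suppose that $0\in\tau$, and that $f\vee g$ and $p\ra f$ belong to $\tau$ for
all $f,g\in\tau$ and $p\in[0,1]$. Then $(Y,\delta_\tau)$ is a $[0,1]$-approach
space.
\end{lem}

\begin{proof}
Clearly (A1) and (A2) hold, and $\delta_\tau(y,-)$ is monotone. If $f=1$ on $A$
and $g=1$ on $B$, then $f\vee g=1$ on $A\cup B$; this gives (A3). For (A4), let
$p=\bw_{b\in B}\delta_\tau(b,A)$. If $f\in\tau$ equals $1$ on $A$, then
$p\ra f$ equals $1$ on $B$, so $p\with\delta_\tau(y,B)\leq f(y)$. Take the meet
over $f$.
\end{proof}

\begin{defn}
Let $P$ be a $[0,1]$-ordered set and let $\sigma$ be its set of Scott closed
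weights. The \emph{Scott $[0,1]$-approach structure} of $P$ is $\delta_\sigma$,
and $\Sigma P=(P,\delta_\sigma)$.
\end{defn}

\section{Injective $[0,1]$-approach spaces}

This section is devoted to the theorem of Yu and Zhang.

\begin{thm}\label{main}{\rm(\cite[Theorem 6.10]{YZ})}
Let $\with$ be a continuous t-norm and let $(X,\delta)$ be a separated and
injective $[0,1]$-approach space. Then $\Omega X$ is a continuous
$[0,1]$-lattice and $X=\Sigma\Omega X$.
\end{thm}

The proof rests on three lemmas, in which $X$ is as in the theorem. Let
\[K=[0,1]^{2^X}\]
be the cube with one coordinate $u_A$ for each $A\subseteq X$. Give $K$ the
ordinary product topology, with closure operator $\cl$, and the $[0,1]$-order
$K(u,v)=\sub(v,u)$. Thus
\[p\leq K(u,v)\iff p\with v_A\leq u_A\ \text{ for all }A\subseteq X.\]
Define $e\colon X\lra K$ by $e(x)_A=\delta(x,A)$.

\begin{lem}\label{retraction}
There is a map $r\colon K\lra X$ such that
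\begin{enumerate}[label={\rm(R\arabic*)}]\setlength{\itemsep}{0pt}
\item $r(e(x))=x$ for all $x\in X$;
\item $K(u,v)\leq X(r(u),r(v))$ for all $u,v\in K$;
\item $\delta(r(u),r(S))=1$ whenever $S\subseteq K$ and $u\in\cl S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau$ consist of the upper semicontinuous weights of $K$, that is, the
weights $f$ for which every set $\{f\geq t\}$ is closed. If $f$ and $g$ are
weights, so are $f\vee g$ and $p\ra f$, and
\[\{f\vee g\geq t\}=\{f\geq t\}\cup\{g\geq t\},\qquad
\{p\ra f\geq t\}=\{f\geq p\with t\}.\]
So $(K,\delta_\tau)$ is a $[0,1]$-approach space by Lemma \ref{closed sets}.

If $e(x)=e(y)$, the coordinates $\{x\}$ and $\{y\}$ show that
$X(y,x)=X(x,y)=1$, so $x=y$. The projection $u\mapsto u_A$ belongs to $\tau$
and equals $1$ on $e(A)$, whence
\[\delta_\tau(e(x),e(A))\leq\delta(x,A).\]
Thus $e^{-1}\colon e(X)\lra X$ is a well-defined continuous map on a subspace
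of $(K,\delta_\tau)$. Let $r$ be a continuous extension of it. Then (R1) holds.

Members of $\tau$ are weights, so $K(u,v)\leq\delta_\tau(u,\{v\})$. They are
upper semicontinuous, so $\delta_\tau(u,S)=1$ for $u\in\cl S$. Continuity of
$r$ turns these two facts into (R2) and (R3).
\end{proof}

\begin{lem}\label{suprema}
Every weight $\phi$ of $\Omega X$ has a supremum. If $\phi$ is generated by a
forward Cauchy net that is frequently in a set $A$, then
$\delta(\sup\phi,A)=1$.
\end{lem}

\begin{proof}
Define $u\in K$ by $u_B=\sub(\phi,\delta(-,B))$, and let $z=r(u)$. Since
$\phi(x)\with u_B\leq\delta(x,B)$ for all $B$, (R1) and (R2) give
\[\phi(x)\leq K(e(x),u)\leq X(x,z).\]
Hence $X(z,y)\leq\sub(\phi,X(-,y))$ for every $y$. For the reverse inequality
let $q=\sub(\phi,X(-,y))$. For all $x$ and $B$,
\[q\with\delta(y,B)\with\phi(x)\leq\delta(y,B)\with X(x,y)\leq\delta(x,B).\]
So $q\with\delta(y,B)\leq u_B$ for all $B$, and $q\leq K(u,e(y))\leq X(z,y)$.
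Therefore $z=\sup\phi$.

If $\phi$ is generated by the forward Cauchy net $\{x_j\}_j$, then Lemma
\ref{limit} says that $e(x_j)$ converges to $u$ in each coordinate. If the net
is frequently in $A$, it follows that $u\in\cl e(A)$, and $\delta(z,A)=1$ by
(R1) and (R3).
\end{proof}

\begin{lem}\label{approximation}
For each $x\in X$ there is a directed set $D_x\subseteq X$ such that, for all
$A\subseteq X$,
\begin{equation}\label{formula}
\delta(x,A)=\bw_{y\in D_x}\delta(y,A)=\bw_{y\in D_x}\bv_{a\in A}X(y,a).
\end{equation}
\end{lem}

\begin{proof}
For $v\in K$ let $J_v=\{B\subseteq X\mid v_B<1\}$, and put
\[N=\{v\in K\mid J_v\text{ is finite and }v_B>\delta(x,B)
\text{ for all }B\in J_v\},\qquad D_x=r(N).\]
The set $N$ is nonempty and closed under pointwise binary minima. Since
$K(v,v\wedge w)=K(w,v\wedge w)=1$, (R2) shows that $D_x$ is directed.

Raise finitely many coordinates of $e(x)$ by $\varepsilon>0$, truncating at
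$1$, and set all the others to $1$. The result lies in $N$, so $e(x)\in\cl N$.
By (R1) and (R3), $\delta(x,D_x)=1$. Hence, by (A4),
\[\delta(x,A)\geq\bw_{y\in D_x}\delta(y,A)\geq
\bw_{y\in D_x}\bv_{a\in A}X(y,a).\]

It remains to take $v\in N$ and, assuming that $p=\delta(x,A)$ is positive, to
find $a\in A$ with $p\leq X(r(v),a)$. For $B\in J_v$ let
\[A_B=\{a\in A\mid p\with\delta(a,B)>v_B\}.\]
We claim that $\delta(x,A_B)<p$. Otherwise $A_B$ is nonempty by (A2), and (A4)
gives
\[\delta(x,B)\geq p\with\bw_{a\in A_B}\delta(a,B)
=\bw_{a\in A_B}p\with\delta(a,B)\geq v_B,\]
contrary to $v\in N$. By (A2) and (A3), therefore, the finitely many sets $A_B$
do not cover $A$. A point $a\in A$ outside all of them satisfies
$p\with\delta(a,B)\leq v_B$ for $B\in J_v$, and trivially for $B\notin J_v$. So
$p\leq K(v,e(a))\leq X(r(v),a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{suprema} all weights have suprema. For $x\in X$ consider the
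forward Cauchy weight
\[\sd(x)=\bv_{y\in D_x}X(-,y).\]
By (\ref{directed}) and (\ref{formula}) with $A=\{z\}$, we have
$X(x,z)=\sub(\sd(x),X(-,z))$ for all $z$. That is, $x=\sup\sd(x)$.

\textbf{Step 1}. We verify (\ref{adjoint}). Let $\phi$ be generated by a
forward Cauchy net $\{x_j\}_j$ and let $z=\sup\phi$. Since $\phi\leq X(-,z)$,
\[\sub(\sd(x),\phi)\leq\sub(\sd(x),X(-,z))=X(x,z).\]
Conversely, let $y\in D_x$ and let $t$ be a real number greater than
$\phi(y)=\liminf_jX(y,x_j)$. The net is frequently in
$A=\{a\mid X(y,a)<t\}$, so $\delta(z,A)=1$ by Lemma \ref{suprema}. By (A4) and
(\ref{formula}),
\[X(x,z)\leq\delta(x,A)\leq\bv_{a\in A}X(y,a)\leq t.\]
Hence $X(x,z)\leq\bw_{y\in D_x}\phi(y)=\sub(\sd(x),\phi)$, and $\Omega X$ is a
continuous $[0,1]$-lattice.

\textbf{Step 2}. We show that $\delta(-,A)$ is the least Scott closed weight
equal to $1$ on $A$, which gives $\delta=\delta_\sigma$. Let $\phi$ be a
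forward Cauchy weight with supremum $z$. By (\ref{adjoint}) with $x=z$, we have
$\sd(z)\leq\phi\leq X(-,z)$. So, by (\ref{directed}) and (\ref{formula}),
\[\delta(z,A)\leq\sub(\phi,\delta(-,A))\leq\sub(\sd(z),\delta(-,A))
=\delta(z,A),\]
and $\delta(-,A)$ is Scott closed. Now let $\lambda$ be any Scott closed weight
equal to $1$ on $A$. Since $x=\sup\sd(x)$,
\[\lambda(x)=\sub(\sd(x),\lambda)=\bw_{y\in D_x}\lambda(y)
\geq\bw_{y\in D_x}\bv_{a\in A}X(y,a)=\delta(x,A).\qedhere\]
\end{proof}

Yu and Zhang also showed that the converse of Theorem \ref{main} fails in
general, and they determined when it holds within a certain class of t-norms
\cite[Section 6]{YZ}. That classification is a separate result and is not
reproved here. The failure itself can be seen from Lemma \ref{retraction}. For
the product t-norm, the example below illustrates Hofmann's remark
\cite{Hof2013} that the free metric of a continuous lattice need not come from
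an injective approach space.

\begin{exmp}
Suppose that $c<1$ satisfies $q\ra c=c$ for all $q>c$. For $\min$ and for the
product t-norm one may take $c=0$. Let $L=\{\bot,\top\}$, where
$L(\top,\bot)=c$ and the other three values are $1$. For any weight $\phi$,
\[\sub(\phi,L(-,\top))=1,\qquad
\sub(\phi,L(-,\bot))=\phi(\top)\ra c\in\{c,1\},\]
so $\phi$ has a supremum. Forward Cauchy nets in $L$ are eventually constant.
Hence $L$ is a continuous $[0,1]$-lattice with $\sd(x)=L(-,x)$, all of its
weights are Scott closed, and $\Omega\Sigma L=L$.

Assume that $X=\Sigma L$ is injective, and put $v^q=q\with e(\bot)\in K$. By
(R1) and (R2), $q\leq L(r(v^q),\bot)$, so $r(v^q)=\bot$ for all $q>c$. Since
$v^c\in\cl\{v^q\mid q>c\}$, (R3) gives $r(v^c)=\bot$. But
$K(e(\top),v^c)=1$ by (A4), so (R2) forces $L(\top,\bot)=1$, a contradiction.
\end{exmp}

\begin{rem}
The proof of Theorem \ref{main} needs more than left continuity of $\with$ at
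one place only, where $p\with-$ is moved across a meet in Lemma
\ref{approximation}. We leave open whether the theorem holds for all left
continuous t-norms.
\end{rem}

\end{document}
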